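\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Splitting Friends into Equal Groups:\\ The Core Can Be Empty, but a Constant Approximation Always Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide the members of a social network into $k$ groups of equal size when every agent wants as many friends as possible in her own group. A partition is in the core if no set of agents, of the size of a group, would all have more friends by grouping together. Li, Micha, Nikolov, and Shah asked whether such a partition always exists for $k=2$. We show that it does not. For every $k\ge2$, there are networks in which $k$ divides the number of agents and every partition is blocked by a coalition whose members each gain a linear number of friends. On the positive side, the known approximations to the core lose a factor linear in $k$, and we remove this dependence. Every network admits, for every $k$, a partition that is in the core up to a factor of $30$ and an additive term of $120$.
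\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a school must divide its students into $k$ classes of the same size. Some pairs of students are friends, and each student would like to have many of her friends in her class. The same problem comes up when guests are seated at tables or employees are assigned to offices. Usually some friends have to be separated, and we would like to do this in a way that gives no one a good reason to object.

A classical way to formalize this goal is the \emph{core}. A set of students large enough to fill a class can object to a partition if every one of them would have more friends in the class that they form together. A partition is in the core if no set can object. Li, Micha, Nikolov, and Shah~\cite{LMNS23} studied this notion together with its relaxation, the \emph{$(\alpha,\beta)$-core}, in which each objecting agent must get more than $\alpha$ times her current number of friends, plus $\beta$. They showed that a partition separating the fewest friendships is in the $(2,0)$-core when $k=2$. For general $k$, it is in the $(k,k-1)$-core, and also in the $(2k-1,0)$-core when the number $n$ of agents is at least $k^2+k$.

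They also showed that the core can be empty for $k\ge3$. However, their examples use values of $n$ that are not divisible by $k$, so that the groups have different sizes. They left open whether the core is always nonempty for $k=2$, and whether it is nonempty whenever $k$ divides $n$. Their bounds also raise a quantitative question: must the approximation get worse as the number of groups grows?

\paragraph{Our contributions.} We answer all three questions in the negative. We start with the exact core. For every $k\ge2$, we give explicit graphs, with $n$ divisible by $k$, whose core is empty (Theorem~\ref{thm:empty}). This is not an effect of rounding or ties: even the $(1+\eps,\eps n/k)$-core is empty, for some $\eps>0$ that depends only on $k$.

We then show that the $(30,120)$-core is nonempty for every graph and every $k$ (Theorem~\ref{thm:constant}). This replaces both parameters of the $(k,k-1)$ guarantee by absolute constants, which cannot be done by minimizing the number of separated friendships (Example~\ref{ex:mincut}). Instead, we let the agents form any number of clusters of bounded size, and then fit the clusters into the groups so that each agent keeps a constant fraction of her friends, up to an additive constant. Finally, for two groups, we lower the factor from $2$ to nearly $\sqrt2$ at the price of a logarithmic additive term (Proposition~\ref{prop:two}).

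\paragraph{Related work.} The closest work is that of Li et al.~\cite{LMNS23}, whose model and definitions we adopt. Later papers study this model on restricted classes of graphs and under other fairness notions~\cite{AARN25,DEIKS25}. To our knowledge, they give neither a graph with an empty core for $k=2$ nor a guarantee for all graphs that is independent of $k$.

The model is a hedonic game~\cite{BKS01,BJ02} with a constraint on coalition sizes. Without such a constraint, the core can be empty for symmetric additive utilities with negative weights~\cite{ABS13}, and for fractional hedonic games on unweighted graphs~\cite{ABBHOP19}. Hedonic games with fixed or bounded coalition sizes have also been considered~\cite{BMM22,LHSA24}. The idea that maximizing welfare gives a factor-two approximation to the core is familiar from work on relaxed core stability~\cite{FMM21}, and our Lemma~\ref{lem:cluster} is an instance of it. It does not apply directly here, because a coalition cannot become a group unless another group is dissolved.

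We also build on the literature on splitting a graph so that every vertex keeps many neighbors, which includes the theorem of Stiebitz~\cite{Sti96}. Ma and Wu~\cite{MW25} showed that every graph has a bisection in which each vertex keeps a fraction $1/4-o(1)$ of its neighbors. Our Lemma~\ref{lem:split} is a variant of their result for parts of unequal size. It uses the same device of a third set of vertices that can join either side, and we give a short self-contained proof.

\section{Preliminaries}\label{sec:prelims}

There is a set $V$ of $n$ agents, who are the vertices of a simple undirected graph $G$. Adjacent agents are called \emph{friends}. The utility $u_v(S)$ of agent $v$ for a set $S\subseteq V$ is the number of her friends in $S$. We write $e(S)$ for the number of edges inside $S$, so that $\sum_{v\in S}u_v(S)=2e(S)$.

We are given an integer $k$ with $2\le k\le n$, and we write $s=\floor{n/k}$ throughout. A \emph{coalition} is a set of $\floor{n/k}$ or $\ceil{n/k}$ agents. A \emph{balanced $k$-partition} $X=(X_1,\ldots,X_k)$ is a partition of $V$ into $k$ coalitions, called its \emph{groups}. We denote by $X(v)$ the group that contains $v$.

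\begin{definition}[$(\alpha,\beta)$-Core~\cite{LMNS23}]
Let $\alpha\ge1$ and $\beta\ge0$. A coalition $S$ \emph{$(\alpha,\beta)$-blocks} a balanced $k$-partition $X$ if
\[
u_v(S)>\alpha\cdot u_v(X(v))+\beta\qquad\text{for every } v\in S.
\]
The \emph{$(\alpha,\beta)$-core} is the set of balanced $k$-partitions that no coalition $(\alpha,\beta)$-blocks. The $(1,0)$-core is called the \emph{core}.
\end{definition}

A natural candidate is a partition that keeps as many edges as possible inside the groups. The next example shows that it can be far from the core when $k$ is large.

\begin{example}\label{ex:mincut}
Let $k\ge4$, and let $G$ consist of $k+1$ disjoint cliques of size $k-1$. Then $n=k^2-1$, so there are $k-1$ groups of size $k$ and one of size $k-1$. Each group contains at most $\binom{k-1}{2}$ edges, with equality exactly when it contains a whole clique. Hence, a partition that keeps the most edges gives one clique to each group and scatters the last clique, one agent to each of the larger groups. The scattered agents have utility $0$, and would each have utility $k-2$ together. This partition is not in the $(\alpha,\beta)$-core for any $\alpha$ and any $\beta<k-2$.
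\end{example}

We use one standard fact about sampling. Suppose that $d$ items are drawn uniformly without replacement from a population in which a fraction $p$ of the items are marked, and let $Z$ be the number of marked items drawn. By Hoeffding~\cite[Theorem~4]{Hoe63}, the expectation of a convex function of $Z$ is at most its value under sampling with replacement. In particular,
\begin{equation}\label{eq:hoeffding}
\E\big[x^Z\big]\le(1-p+px)^d\qquad\text{for every } x>0.
\end{equation}

\section{The Core May Be Empty}\label{sec:empty}

In this section, we show that the core can be empty with two groups, and with any number of groups of exactly the same size.

\begin{theorem}\label{thm:empty}
Let $k\ge2$ and $\eps=1/(8000k^2)$. There are arbitrarily large graphs, with $n$ divisible by $k$, whose $(1+\eps,\eps n/k)$-core is empty. In particular, the core may be empty for $k=2$.
\end{theorem}

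The graphs have a small number of \emph{celebrities} and a large number of \emph{fans}. A fan is friends with about half of the other fans and with all celebrities of her own type, but with no other celebrity. So a celebrity is better than an average fan for her own fans, and worse for everyone else. If two groups contain many celebrities, then most fans in these groups would gain by leaving them behind. If nearly all celebrities are in one group, then this group can keep the celebrities of a single type, and use them to attract fans who take the remaining seats.

Formally, fix a large integer $b$, and let
\[
s=512k^2b,\qquad r=8k,\qquad t=2kb,\qquad f=s/8-t.
\]
There are $r$ types, and each type consists of $t$ celebrities and $f$ fans. Thus $n=r(t+f)=ks$, and the total number of celebrities is $rt=s/32$. Choose $\ell$ with $n\le2^\ell<2n$, and identify the fans with distinct vectors in $\mathbb{F}_2^\ell$. The edges are as follows.
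\begin{itemize}
\item No two celebrities are friends.
\item A celebrity and a fan are friends if and only if they have the same type.
\item Two distinct fans $v$ and $x$ are friends if and only if $\langle v,x\rangle=1$.
\end{itemize}

It is convenient to work with idealized utilities. Let $w(v,x)=1/2$ if $v$ and $x$ are both fans (possibly equal), $w(v,x)=1$ if they are a fan and a celebrity of the same type, and $w(v,x)=0$ otherwise. Let $w_v(U)=\sum_{x\in U}w(v,x)$. We prove the theorem using two lemmas. The first says that idealized utilities are accurate for almost all agents, and the second finds a blocking coalition for them with some agents to spare.

\begin{lemma}\label{lem:accurate}
There is a constant $c$, depending only on $k$, such that for all $b\ge200$ and all $U\subseteq V$, at most $c$ agents $v$ have $|u_v(U)-w_v(U)|>b/100$.
\end{lemma}
\begin{proof}
The two utilities are equal for celebrities. Let $F$ be the set of fans in $U$, and define $h(z)=\sum_{x\in F}(-1)^{\langle z,x\rangle}$ for $z\in\mathbb{F}_2^\ell$. For a fan $v$, exactly $(|F|-h(v))/2$ members $x$ of $F$ satisfy $\langle v,x\rangle=1$. Apart from possibly $v$ herself, these are her friends in $F$. Hence, $|u_v(U)-w_v(U)|\le|h(v)|/2+1$.

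Because $b\ge200$, an error larger than $b/100$ requires $|h(v)|>b/100$. By orthogonality of characters, $\sum_zh(z)^2=2^\ell|F|\le2n^2$. So the number of such fans is at most $c=2\cdot10^4\cdot(n/b)^2$, and $n/b=512k^3$.
\end{proof}

\begin{lemma}\label{lem:ideal}
For every balanced $k$-partition $X$, there are sets $S_0\subseteq W\subseteq V$ with $|S_0|=s$ and $|W|\ge s+b$ such that $w_v(S_0)\ge w_v(X(v))+b/6$ for every $v\in W$.
\end{lemma}
\begin{proof}
Let $U$ be a set of $s$ agents that contains $q$ celebrities, of whom $q_j$ have type $j$. A fan $v$ of type $j$ has
\begin{equation}\label{eq:fan}
w_v(U)=\frac{s-q}{2}+q_j.
\end{equation}
We distinguish two cases.

\medskip\noindent\textbf{Case 1: Two groups each contain at least $b$ celebrities.}
Fix two such groups. Call a type \emph{prominent} in a group if it accounts for more than a third of the celebrities there. Each group has at most two prominent types. Let $W$ consist of the fans in the two groups whose type is not prominent in their own group. Then
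\[
|W|\ge2s-rt-4f\ge2s-s/32-s/2\ge s+b.
\]
Consider $v\in W$, and let $q\ge b$ be the number of celebrities in her group. By \eqref{eq:fan}, we have $w_v(X(v))\le s/2-q/6\le s/2-b/6$. Let $S_0$ be any $s$ members of $W$. It contains no celebrity, so $w_v(S_0)=s/2$, as required.

\medskip\noindent\textbf{Case 2: All groups except possibly one, say $X_1$, contain fewer than $b$ celebrities.}
Outside $X_1$, there are at most $(k-1)b$ celebrities and at least $(k-1)(s-b)$ fans. So there is a type $j$ for which the set $Y$ of fans of type $j$ outside $X_1$ satisfies
\[
|Y|\ge\frac{(k-1)(s-b)}{8k}\ge\frac{s-b}{16}\ge\frac{s}{32}+b.
\]
Let $K$ be the set of celebrities of type $j$ in $X_1$, and let $D$ be the set of all other celebrities in $X_1$. Then
\[
|K|\ge t-(k-1)b\ge3b\qquad\text{and}\qquad 14t\le(r-1)t-(k-1)b\le|D|\le s/32.
\]
Choose $Y'\subseteq Y$ with $|Y'|=|D|$, and let
\[
S_0=(X_1\setminus D)\cup Y'\qquad\text{and}\qquad W=(X_1\setminus D)\cup Y.
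\]
We have $|S_0|=s$ and $|W|=s-|D|+|Y|\ge s+b$. There are three kinds of agents in $W$.
\begin{itemize}
\item A celebrity in $K$ loses nothing from the removal of $D$, and gains $|D|$ from $Y'$.
\item A fan in $X_1$ loses at most $t$ from the removal of $D$, and gains $|D|/2\ge7t$ from $Y'$.
\item By \eqref{eq:fan}, a fan $v\in Y$ has $w_v(S_0)=s/2+|K|/2\ge s/2+3b/2$. Her own group has fewer than $b$ celebrities, so $w_v(X(v))\le s/2+b/2$.
\end{itemize}
In each case the net gain is at least $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
Take any $b\ge\max\{200,1000(k+1)c\}$. Let $X$ be a balanced $k$-partition, and let $S_0$ and $W$ be given by Lemma~\ref{lem:ideal}. Call an agent $v$ \emph{exceptional} if $|u_v(U)-w_v(U)|>b/100$ for some $U\in\{S_0,X_1,\ldots,X_k\}$. By Lemma~\ref{lem:accurate}, at most $(k+1)c\le b/1000$ agents are exceptional.

Form $S$ from $S_0$ by replacing each exceptional member with a different unexceptional member of $W\setminus S_0$. This is possible because $|W|\ge s+b$. Then $S$ is a coalition, and every $v\in S$ satisfies
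\begin{align*}
u_v(S)&\ge u_v(S_0)-\frac{b}{1000}\ge w_v(S_0)-\frac{b}{100}-\frac{b}{1000}\\
&\ge u_v(X(v))+\frac b6-\frac{2b}{100}-\frac{b}{1000}>u_v(X(v))+\frac b7.
\end{align*}
Finally, $u_v(X(v))\le s$ and $2\eps s=0.128\,b<b/7$. Hence $u_v(S)>(1+\eps)u_v(X(v))+\eps s$ for every $v\in S$.
\end{proof}

\section{Approximate Core}\label{sec:approx}

Theorem~\ref{thm:empty} shows that a multiplicative loss is unavoidable, even if we allow any additive loss that is sublinear in $n$. In Section~\ref{sec:constant}, we prove that constant losses suffice for all $k$. In Section~\ref{sec:two}, we give a better factor for $k=2$.

\subsection{Any Number of Groups}\label{sec:constant}

We prove a statement about the total utility of a coalition, so the guarantee holds even if its members can compensate one another.

\begin{theorem}\label{thm:constant}
For every graph and every $k$, there is a balanced $k$-partition $X$ such that every coalition $S$ satisfies
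\[
\sum_{v\in S}u_v(S)\le\sum_{v\in S}\big(30\,u_v(X(v))+120\big).
\]
In particular, the $(30,120)$-core is never empty.
\end{theorem}

The proof has three steps, each given by a lemma. First, we drop the requirement that there be exactly $k$ groups. A \emph{clustering} is a partition of $V$ into any number of nonempty \emph{clusters}, each of size at most $s$.

\begin{lemma}\label{lem:cluster}
Take a clustering that maximizes the number of edges inside clusters, and let $d(v)$ be the number of friends of $v$ in her cluster. Then $e(T)\le\sum_{v\in T}d(v)$ for every $T\subseteq V$ with $|T|\le s$.
\end{lemma}
\begin{proof}
Remove the members of $T$ from their clusters, which loses at most $\sum_{v\in T}d(v)$ edges. Then make $T$ a new cluster, which gains $e(T)$ edges. The result is a clustering, so the gain is at most the loss.
\end{proof}

The clusters need not fit into $k$ groups, so some of them must be cut. Example~\ref{ex:mincut} warns against cutting a cluster into small pieces. We call a way of writing $m=m_1+m_2$, with nonnegative integers $m_1$ and $m_2$, a \emph{moderate cut} if $m_1,m_2\ge(m-1)/4$. The second step shows that every moderate cut can be carried out without much harm to any single agent.

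\begin{lemma}\label{lem:split}
Let $H$ be a graph on $m$ vertices with degrees $d(v)$, and let $m=m_1+m_2$ be a moderate cut. The vertices of $H$ can be divided into two parts, of sizes $m_1$ and $m_2$, so that every vertex $v$ has at least $d(v)/14-4$ neighbors in its own part.
\end{lemma}
\begin{proof}
The claim is trivial if $m\le56$, so assume that $m>56$. Let
\[
\theta(v)=\max\big\{0,\floor{d(v)/14}-3\big\},
\]
and note that $\theta(v)\ge d(v)/14-4$. Write $d_A(v)$ for the number of neighbors of $v$ in a set $A$. We will find disjoint sets $A$ and $B$, each of size at most $(m-1)/4$, such that
\begin{equation}\label{eq:anchors}
d_A(v)\ge\theta(v)\ \text{ for all } v\notin B,\qquad\text{and}\qquad d_B(v)\ge\theta(v)\ \text{ for all } v\notin A.
\end{equation}
This suffices. We distribute the other vertices arbitrarily so as to extend $A$ to a part of size $m_1$ and $B$ to a part of size $m_2$. A vertex in the first part is not in $B$, so it has at least $\theta(v)$ neighbors in $A$, and similarly for the second part.

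Write $z^+=\max\{z,0\}$. For disjoint $A$ and $B$, define the nonnegative integer
\[
\Psi(A,B)=\sum_{v\notin B}\big(2\theta(v)-d_A(v)\big)^++\sum_{v\notin A}\big(2\theta(v)-d_B(v)\big)^+.
\]

We begin with a uniformly random pair of disjoint sets $A$ and $B$ of size $\ceil{m/5}$. A vertex with $\theta(v)=0$ contributes nothing to $\Psi$. Any other vertex has $2\theta(v)\le d(v)/7-6$. By \eqref{eq:hoeffding} with $p\ge1/5$, and because $0.9^7<1/2$, we have $\E[2^{-d_A(v)}]\le0.9^{d(v)}\le2^{-d(v)/7}$. Since $z^+\le2^{z-1}$ for every integer $z$, it follows that
\[
\E\Big[\big(2\theta(v)-d_A(v)\big)^+\Big]\le2^{d(v)/7-7}\cdot2^{-d(v)/7}=\frac1{128}.
\]
The same holds for $B$. So we can fix an initial pair with $\Psi(A,B)\le m/64$.

Next, we repair violations of \eqref{eq:anchors} one at a time. Suppose that some $v\notin B$ has $d_A(v)<\theta(v)$; the other kind of violation is handled symmetrically.

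\medskip\noindent\textbf{Case 1: $v$ has a neighbor $x\notin A\cup B$.}
We add $x$ to $A$. In the first sum, the term of $v$ drops by one and no term increases. The second sum only loses the term of $x$. So $\Psi$ decreases.

\medskip\noindent\textbf{Case 2: All neighbors of $v$ lie in $A\cup B$.}
We add $v$ to $B$, removing it from $A$ if it was there. The first sum loses the term of $v$, which equals $2\theta(v)-d_A(v)$. Its only terms that can increase are those of the neighbors of $v$ outside $B$. There are $d_A(v)$ of these, and each increases by at most one. So the first sum drops by at least $2\theta(v)-2d_A(v)>0$. In the second sum, no existing term increases. A term for $v$ may appear, but it is zero because $d_B(v)>d(v)-\theta(v)\ge2\theta(v)$. So $\Psi$ decreases.

\medskip
Hence, \eqref{eq:anchors} holds after at most $m/64$ repairs. Each repair adds one vertex to $A$ or to $B$. Both sets therefore end with size at most $(m+4)/5+m/64$, which is at most $(m-1)/4$ for $m>56$.
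\end{proof}

The third step shows that moderate cuts are enough to fill the groups exactly. Algorithm~\ref{alg:pack} works only with sizes, and fills the groups one at a time. For each group, it sets the largest remaining cluster aside, and adds halves of the smallest clusters until a moderate cut of the reserved cluster can fill the remaining seats. We allow pieces of size zero.

\begin{algorithm}[htb!]
\caption{Pack-Clusters}\label{alg:pack}
\begin{algorithmic}[1]
\State Fix group sizes $s_1,\ldots,s_k\in\{\floor{n/k},\ceil{n/k}\}$ with sum $n$. All clusters are unused.
\For{$j=1,\ldots,k-1$}
  \State Reserve a largest unused cluster $C$, mark it as used, and let $m=|C|$.\label{line:reserve}
  \While{group $j$ has more than $3m/4$ free seats}
    \If{there is a spare piece}
      \State Put the spare piece in group $j$.
    \Else
      \State Take a smallest unused cluster, of size $m'$, and mark it as used.\label{line:halve}
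      \State Put a piece of it of size $\ceil{m'/2}$ in group $j$; the rest becomes the spare piece.
    \EndIf
  \EndWhile
  \State Fill group $j$ with a piece of $C$, and put the rest of $C$ in group $j+1$.\label{line:cut}
\EndFor
\State Put the spare piece, if any, and all unused clusters in group $k$.
\end{algorithmic}
\end{algorithm}

\begin{example}
Let $k=3$ and $s=10$, and let the clusters have sizes $9$, $8$, $7$, and $6$. For the first group, the algorithm reserves the cluster of size $9$. It adds both halves of the cluster of size $6$, which leaves four seats, and then cuts $9=4+5$. The second group now has five free seats. The algorithm reserves the cluster of size $8$ and immediately cuts $8=5+3$. The last group receives the piece of size $3$ and the cluster of size $7$.
\end{example}

\begin{lemma}\label{lem:pack}
For every clustering, Algorithm~\ref{alg:pack} fills all groups exactly. Each cluster is either left whole or divided into two pieces by a moderate cut.
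\end{lemma}
\begin{proof}
Halving is a moderate cut, and no piece is cut again. It remains to check that every step can be carried out and that the cut in Line~\ref{line:cut} is moderate. We do so while showing by induction that group $j$ holds at most $(3s+1)/4$ agents when iteration $j$ begins. This is clear for $j=1$.

Consider an iteration $j\le k-1$, and let $g$ denote the current number of free seats in group $j$. Until Line~\ref{line:cut}, the number of agents not yet placed is $g+s_{j+1}+\cdots+s_k\ge g+s$. A spare piece has size at most $s/2$, so an unused cluster exists in Line~\ref{line:reserve}. In Line~\ref{line:halve}, there is no spare piece and at least $g+s-m\ge g>0$ unplaced agents lie outside $C$. So an unused cluster exists there too.

We claim that $g\ge(m-1)/4$ holds until Line~\ref{line:cut}; in particular, the group never overflows. At the start, the induction hypothesis gives $g\ge s-(3s+1)/4=(s-1)/4\ge(m-1)/4$. Now consider a piece added in the while loop. Its cluster is no larger than $C$. Indeed, if that cluster was halved in this iteration, then it was unused when $C$ was chosen as the largest. If it was halved earlier, then $C$ was unused when it was chosen as the smallest. So the piece has size at most $(m+1)/2$. Before it is added, we have $4g\ge3m+1$. Afterwards, therefore,
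\[
g\ge\frac{3m+1}{4}-\frac{m+1}{2}=\frac{m-1}{4}.
\]

The loop ends because there are finitely many pieces, and then $(m-1)/4\le g\le3m/4$. Hence, $m=g+(m-g)$ is a moderate cut. Group $j+1$ receives $m-g\le(3m+1)/4\le(3s+1)/4$ agents, which completes the induction. The first $k-1$ groups are filled exactly, and so the last one is as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
If $s\le120$, then a coalition has at most $121$ members, and each of them has at most $120$ friends in it. So every balanced $k$-partition works. Assume that $s>120$.

Take the clustering and the numbers $d(v)$ from Lemma~\ref{lem:cluster}, and run Algorithm~\ref{alg:pack}. By Lemma~\ref{lem:pack}, every cut is moderate. For each cluster that is cut, we apply Lemma~\ref{lem:split} to the graph that it induces in order to decide which agents form the two pieces. This gives a balanced $k$-partition $X$ with
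\begin{equation}\label{eq:keep}
d(v)\le14\,u_v(X(v))+56\qquad\text{for every } v\in V.
\end{equation}

Let $S$ be a coalition. If $|S|=s$, let $T=S$. If $|S|=s+1$, obtain $T$ by deleting from $S$ an agent with the fewest friends in $S$. She has at most $2e(S)/(s+1)\le e(S)/15$ of them. In both cases, $|T|=s$ and $e(T)\ge\frac{14}{15}e(S)$. By Lemma~\ref{lem:cluster} and \eqref{eq:keep},
\[
\sum_{v\in S}u_v(S)=2e(S)\le\frac{15}{7}\,e(T)\le\frac{15}{7}\sum_{v\in S}d(v)\le\sum_{v\in S}\big(30\,u_v(X(v))+120\big).
\]
So some $v\in S$ has $u_v(S)\le30\,u_v(X(v))+120$, and $S$ does not $(30,120)$-block $X$.
\end{proof}

\subsection{Two Groups}\label{sec:two}

When $k=2$, a blocking coalition must recruit agents from both groups. It is therefore enough to satisfy the members of one group, and this leads to a smaller factor.

\begin{proposition}\label{prop:two}
Let $k=2$ and $\delta\in(0,1)$, and set $\alpha=\sqrt2/(1-\delta)$ and $\beta=\alpha\big(1+\frac{\ln n}{2\delta}\big)$. The $(\alpha,\beta)$-core is never empty.
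\end{proposition}
\begin{proof}
Choose a balanced $2$-partition $X$ uniformly at random, and consider an agent $v$ of degree $\deg(v)$. Given the size of her group, its other members form a uniformly random subset of $V\setminus\{v\}$, of relative size $p\ge\frac12-\frac1{n-1}$. Thus $p\deg(v)\ge\deg(v)/2-1$, and \eqref{eq:hoeffding} gives
\[
\E\big[e^{-2\delta u_v(X(v))}\big]\le\exp\Big(-\big(1-e^{-2\delta}\big)\big(\deg(v)/2-1\big)\Big).
\]
By Markov's inequality, the random variable exceeds $n$ times this bound with probability less than $1/n$. Fix a partition $X$ for which this happens for no agent. Using $2\delta(1-\delta)\le1-e^{-2\delta}\le2\delta$, we get $u_v(X(v))\ge(1-\delta)\deg(v)/2-1-\frac{\ln n}{2\delta}$. Equivalently,
\[
\alpha\,u_v(X(v))+\beta\ge\deg(v)/\sqrt2\qquad\text{for every } v\in V.
\]

If $X$ is in the $(\alpha,\beta)$-core, we are done. Otherwise, some coalition $S$ has $u_v(S)>\deg(v)/\sqrt2$ for all $v\in S$. We claim that $(S,V\setminus S)$ is in the $(\alpha,\beta)$-core. No member $v$ of $S$ can belong to a coalition that blocks it, because $\alpha\,u_v(S)>\deg(v)$. A blocking coalition would thus lie inside $V\setminus S$, but then none of its members gains a friend.
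\end{proof}

\section{Discussion}

We have shown that a social network need not have a balanced partition in the core, even with two groups of exactly the same size. We have also shown that it always has one in the core up to constant multiplicative and additive losses, whatever the number of groups. Thus, if a large enough constant additive loss is allowed, the best factor that can be guaranteed for all graphs and all $k$ is an absolute constant strictly greater than one. We have not tried to optimize the bounds on this constant, and its value remains open.

Several other questions remain. The additive term in Theorem~\ref{thm:constant} cannot be dropped in general, since for $k\ge3$ the $(\alpha,0)$-core can be empty for every $\alpha$~\cite{LMNS23}. We do not know whether it can be dropped when $k$ divides $n$, or when $n$ is large compared with $k$. In the latter case, the factor $2k-1$ of Li et al.\ is still the best purely multiplicative guarantee that we know. Our proof also starts from an optimal clustering, so it does not give a polynomial-time algorithm. It would be interesting to know how well the core can be approximated efficiently. Finally, the graphs in Theorem~\ref{thm:empty} are large and dense. One can ask for the smallest graph whose core is empty for $k=2$, and whether arbitrarily large such graphs exist with bounded degree.

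\begin{thebibliography}{99}

\bibitem{AARN25}
P.~Agarwal, H.~Agarwal, V.~Raj, and S.~Nath.
Harmonious balanced partitioning of a network of agents.
In \emph{Proceedings of AAMAS}, 2025.

\bibitem{ABBHOP19}
H.~Aziz, F.~Brandl, F.~Brandt, P.~Harrenstein, M.~Olsen, and D.~Peters.
Fractional hedonic games.
\emph{ACM Transactions on Economics and Computation}, 7(2), 2019.

\bibitem{ABS13}
H.~Aziz, F.~Brandt, and H.~G. Seedig.
Computing desirable partitions in additively separable hedonic games.
\emph{Artificial Intelligence}, 195:316--334, 2013.

\bibitem{BKS01}
S.~Banerjee, H.~Konishi, and T.~S\"onmez.
Core in a simple coalition formation game.
\emph{Social Choice and Welfare}, 18(1):135--153, 2001.

\bibitem{BMM22}
V.~Bil\`o, G.~Monaco, and L.~Moscardelli.
Hedonic games with fixed-size coalitions.
In \emph{Proceedings of AAAI}, 2022.

\bibitem{BJ02}
A.~Bogomolnaia and M.~O. Jackson.
The stability of hedonic coalition structures.
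\emph{Games and Economic Behavior}, 38(2):201--230, 2002.

\bibitem{DEIKS25}
A.~Deligkas, E.~Eiben, S.~D. Ioannidis, D.~Knop, and \v{S}.~Schierreich.
Balanced and fair partitioning of friends.
In \emph{Proceedings of AAAI}, 2025.

\bibitem{FMM21}
A.~Fanelli, G.~Monaco, and L.~Moscardelli.
Relaxed core stability in fractional hedonic games.
In \emph{Proceedings of IJCAI}, 2021.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{LHSA24}
C.~Levinger, N.~Hazon, S.~Simola, and A.~Azaria.
Coalition formation with bounded coalition size.
In \emph{Proceedings of AAMAS}, 2024.

\bibitem{LMNS23}
L.~Li, E.~Micha, A.~Nikolov, and N.~Shah.
Partitioning friends fairly.
In \emph{Proceedings of AAAI}, 2023.

\bibitem{MW25}
J.~Ma and H.~Wu.
Bisections of graphs under degree constraints.
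Preprint, 2025.

\bibitem{Sti96}
M.~Stiebitz.
Decomposing graphs under degree constraints.
\emph{Journal of Graph Theory}, 23(3):321--324, 1996.

\end{thebibliography}

\end{document}
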